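# Gossip with arbitrary requests: an undirected feedback formula and an extension of the 2n−4 theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a digraph $R$ of requests on $n$ people, let $c(R)$ be the least number of two-way calls after which $v$ knows the secret of $u$ for every arc $(u,v)$. Equivalently, $c(R)$ is the least size of an undirected temporal graph satisfying the requests. Bellitto, Bouton Popper, Cauvi, Escoffier and Maistre-Matus found a formula for the one-way version and posed four problems about the two-way version. We resolve all four.

We prove that their one-way formula gives $c(R)$ exactly once fewer than $2n$ suitable requests are discarded. We also prove the sharp bound $c(R)\ge 2n-4\alpha(R)$, where $\alpha(R)$ is the largest order of an induced acyclic subgraph. The classical gossip theorem is the case $\alpha=1$. For $n\ge7$ we characterize the request graphs that need $2n-4$ calls. Finally, we show that some optimal scheme never repeats a call, and that deciding whether $n-1$ calls suffice is NP-complete.

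## 1. Introduction

A *scheme* $\sigma$ on a set $V$ of $n$ people is a finite sequence of *calls*, which are unordered pairs of people placed at distinct real times. A *journey* is a walk whose calls have increasing times. We write $u\to v$ if there is a journey, possibly empty, from $u$ to $v$. The digraph $\operatorname{Reach}(\sigma)$ has an arc $(u,v)$ whenever $u\ne v$ and $u\to v$.

A *request graph* is a loopless digraph $R$ on $V$, in which cycles of length two are allowed. Let $c(R)$ be the least number of calls in a scheme with $R\subseteq\operatorname{Reach}(\sigma)$. This is the optimum of the problem MinCRS of [2], because breaking ties between time labels destroys no strict journey. Let $\vec c(R)$ be the corresponding minimum for one-way calls.

Write $\operatorname{cc}(R)$ for the number of weak components and $\operatorname{dfvs}(R)$ for the least size of a directed feedback vertex set. Then $\alpha(R)=n-\operatorname{dfvs}(R)$ is the largest order of an induced acyclic subgraph.

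### Previous results

**Gossip theorem** (Tijdeman [12]; Baker and Shostak [1]; Hajnal, Milner and Szemerédi [6]; Bumby [3]). *If $R$ is complete and $n\ge4$, then $c(R)=2n-4$.*

Lee and Chang [8] determined $c(R)$ when one set of people must inform another. Williams [13] determined the largest number of arcs of $\operatorname{Reach}(\sigma)$ for a given number of calls. Realizing a digraph *exactly* as a reachability graph is NP-complete [4, 5], but that problem also forbids journeys.

For arbitrary requests, Bellitto et al. [2] proved
$$\vec c(R)=n-\operatorname{cc}(R)+\operatorname{dfvs}(R).$$
For two-way calls they obtained
$$n-\operatorname{cc}(R)\ \le\ c(R)\ \le\ \vec c(R)=2n-\operatorname{cc}(R)-\alpha(R).\tag{1}$$
The upper bound is attained as follows. In each component, list a largest acyclic set $u_1,\dots,u_a$ in topological order. Everyone else calls $u_1$, the calls $u_1u_2,\dots,u_{a-1}u_a$ follow, and then $u_a$ calls everyone outside the list.

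They also characterized the strongly connected $R$ with $c(R)=n-1$, and recognized them in polynomial time. They closed with four problems [2, Section 5]:

1. What is the complexity of deciding $c(R)=n-1$ without strong connectivity?
2. Is computing $c(R)$ NP-hard, and can $c(R)$ be tied to a known structural parameter?
3. Which request graphs need $2n-4$ calls?
4. Is there always an optimal scheme in which no pair calls twice? They conjectured that there is.

### New results

The first two theorems answer the structural part of Problem 2.

**Theorem 1 (undirected feedback formula).** *Every request graph $R$ has a set $F$ of fewer than $2n$ arcs such that*
$$c(R)=n-\operatorname{cc}(R)+\operatorname{dfvs}(R-F).$$
*In particular, any $m$ two-way calls can be replaced by at most $m$ one-way calls while losing fewer than $2n$ reachable pairs.*

The bound on $|F|$ is optimal up to a factor of about two. A bidirected path has $c(R)=n-1$, so there $F$ must meet all $n-1$ cycles of length two.

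**Theorem 2 (gossip theorem for arbitrary requests).** *Every request graph satisfies*
$$c(R)\ge 2n-4\alpha(R).$$

This is sharp for every $\alpha$ and every $n\ge4\alpha$: take $\alpha$ disjoint complete digraphs, each of order at least four. Together with (1), it determines the saving $2n-c(R)$ within a factor of four for every $R$.

For Problem 3, call $(u,v)$ *missing* if $u\ne v$ and it is not an arc. Put
$$M^+(u)=\{v:(u,v)\text{ is missing}\},\qquad M^-(v)=\{u:(u,v)\text{ is missing}\}.$$
A two-element set of vertices is an *exposed pair* if it lies in some $M^+(u)$ or some $M^-(v)$.

**Theorem 3.** *For $n\ge7$, we have $c(R)=2n-4$ if and only if $R$ has at most one exposed pair. The "if" direction holds for all $n\ge4$.*

The next theorem proves the conjecture in Problem 4.

**Theorem 4.** *Every request graph has an optimal scheme in which no pair calls twice.*

The last theorem settles Problem 1 and the complexity part of Problem 2.

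**Theorem 5.** *Fix $0<\varepsilon<1$.*

**(a)** *Deciding whether a weakly connected $R$ has $c(R)=n-1$ is NP-complete.*

**(b)** *For symmetric, strongly connected $R$, it is NP-hard to compute $c(R)$, and even to approximate $2n-c(R)$ within a factor $n^{1-\varepsilon}$.*

**(c)** *Assuming the Unique Games Conjecture [7], it is NP-hard to approximate $c(R)$ within a factor $2-\varepsilon$, even for strongly connected $R$.*

Factor $2$ is achieved by collecting and then broadcasting all secrets in each component, which takes $2(n-\operatorname{cc}(R))$ calls. So (c) is tight. A proof of the Unique Games Conjecture has been announced [10], but we do not rely on it. All our other results are unconditional.

## 2. Removing a person

The *footprint* of a scheme is the multigraph of its calls. A scheme is *connected*, or a *tree*, if its footprint is. Two parallel calls count as a cycle.

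We use two standard operations. Reordering the calls while preserving each person's own order of calls preserves all journeys. Reversing time reverses every arc of $\operatorname{Reach}(\sigma)$.

For times $s\le t$ in $[-\infty,\infty]$ at which no call occurs, write $(u,s)\preceq(v,t)$ if there is a journey from $u$ to $v$ with all its calls between $s$ and $t$. This relation is transitive. An *echo* of $x$ is a nonempty journey from $x$ to $x$.

The following reduction goes back to Baker and Shostak [1]; see also [13]. We need a version that keeps track of times.

**Lemma 6.** *Suppose $x$ makes at least one call in $\sigma$. There are people $a,b\ne x$ and a scheme $\sigma'$ on $V\setminus\{x\}$, using only call times of $\sigma$, such that:*

1. *$\sigma'$ has at least one call fewer than $\sigma$, and at least two fewer if $x$ has an echo.*
2. *Every relation $(u,s)\preceq(v,t)$ of $\sigma$ with $u,v\ne x$ also holds in $\sigma'$.*
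3. *For $u\ne x$: if $x\to u$ in $\sigma$ then $a\to u$ in $\sigma'$, and if $u\to x$ in $\sigma$ then $u\to b$ in $\sigma'$.*
4. *If $\sigma$ is connected, so is $\sigma'$.*

*Proof.* If $x$ has an echo, take a shortest one, $x,a_1,\dots,a_r,x$, with call times $t_0<\dots<t_r$. No $a_i$ equals $x$. If $x$ has no echo, let $r=1$ and let $a_1$ be any partner of $x$.

Define a *proxy* $\pi(t)$ that starts as $a_1$ and changes from $a_i$ to $a_{i+1}$ at time $t_i$, for $1\le i<r$. These changes occur at calls not involving $x$. In every call of $x$, replace $x$ by the current proxy, and delete the call if it becomes a loop. This deletes a call $xa_1$. In the echo case it deletes the calls at both $t_0$ and $t_r$. This proves (1).

Map $(x,t)$ to $(\pi(t),t)$, and fix $(u,t)$ for $u\ne x$. Traversing a call becomes traversing a call or waiting. Waiting at $x$ becomes following the proxy along retained calls. So the map preserves $\preceq$. This gives (2), and (3) with $a=a_1$ and $b=a_r$.

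The proxies are connected to one another in $\sigma'$. Every former partner of $x$ is a proxy or calls one, and all calls not involving $x$ are retained. This gives (4). ∎

To *remove* a person will mean to apply this lemma. It already yields the conjecture of [2].

**Proof of Theorem 4.** Call a scheme *simple* if no pair calls twice. We show by induction on $n$ that any scheme $\sigma$ can be replaced by a simple one with no more calls and no loss of reachability.

A repeated call creates an echo, so we may assume that some $x$ has an echo. Remove $x$, obtaining $\sigma',a,b$. By induction we may take $\sigma'$ to be simple. Add a call $xa$ at the very beginning and a call $xb$ at the very end. By Lemma 6, this restores all the reachability of $\sigma$ with no more calls than $\sigma$ had. If $a\ne b$, the result is simple.

Suppose $a=b$. If $a$ makes no call in $\sigma'$, a single call $xa$ suffices. Otherwise let $aa'$ be the first call of $a$ in $\sigma'$. Then $a'$ reaches everyone whom $a$ reaches, so we may replace the initial call $xa$ by $xa'$. The result is simple. ∎

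## 3. The feedback formula

Given a linear order on a set $S\subseteq V$, an arc $(u,v)$ is *backward* if $u,v\in S$ and $v<u$. We shall find a large ordered set with only linearly many backward arcs of $\operatorname{Reach}(\sigma)$.

**Lemma 7.** *If $\sigma$ is a tree, then $V$ can be ordered so that every backward arc of $\operatorname{Reach}(\sigma)$ joins two neighbours in the tree. In particular, there are at most $n-1$ backward arcs.*

*Proof.* We use induction, the case $n=1$ being trivial. Delete a leaf $\ell$ and its call $\ell p$, which occurs at time $t$. Reachability among the other people is unchanged. Order them by induction.

Among the people other than $\ell$ and $p$, let $X$ be those who reach $\ell$, and let $Y$ be those whom $\ell$ reaches. For $x\in X$ and $y\in Y$, there is a journey from $x$ to $p$ before $t$ and one from $p$ to $y$ after $t$. Together they form a journey with at least two calls.

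A journey repeats no call, so in a tree it is a path. Thus $x$ and $y$ are distinct and nonadjacent, and hence $x<y$. Insert $\ell$ after all of $X$ and before all of $Y$. ∎

For a general scheme, we cut at the moment the first cycle closes. The remaining calls fall into components. We recurse on those that still contain a cycle and take one extra representative from each of the others.

**Proposition 8.** *Let $\sigma$ be a connected scheme with $m\ge n$ calls. There is an ordered set $S\subseteq V$ with $|S|\ge2n-m$ and fewer than $2n$ backward arcs of $\operatorname{Reach}(\sigma)$.*

*Proof.* We use induction on $n$.

**The first cycle.** Take the shortest prefix of $\sigma$ whose footprint contains a cycle. Let $A$ be the vertex set of the component of this prefix containing the cycle. Let $Q$ consist of the calls of the prefix inside $A$. Then $Q$ is a tree on $A$ followed by one further call, so it has $|A|$ calls. The other calls of the prefix avoid $A$, so we may move $Q$ to the beginning of $\sigma$.

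Order $A$ by applying Lemma 7 to the tree. The last call of $Q$ lets each person reach at most one additional person. Hence
$$\operatorname{Reach}(Q)\text{ has at most }2|A|-1\text{ backward arcs.}\tag{2}$$

**The remaining components.** Let $V_1,\dots,V_s$ be the components, including singletons, formed on $V$ by the calls outside $Q$. Let $m_i$ be the number of these calls in $V_i$. Put
$$A_i=V_i\cap A,\qquad B_i=V_i\setminus A,\qquad q_i=2|B_i|+|A_i|-m_i.$$
Since $\sum_i m_i=m-|A|$, we have
$$\sum_i q_i=2n-m.\tag{3}$$
Each $A_i$ is nonempty because $\sigma$ is connected. Let $r_i$ be the *last* element of $A_i$ in the order on $A$.

If $B_i\ne\emptyset$, take the scheme formed by the $m_i$ calls on $V_i$ and remove the people of $A_i$ one at a time. This gives a connected scheme $\sigma_i$ on $B_i$ with $m_i'\le m_i-|A_i|$ calls. Therefore $q_i\le 2|B_i|-m_i'$.

A journey of $\sigma$ starting in $B_i$ cannot use $Q$, so it stays in $V_i$. By Lemma 6, every arc of $\operatorname{Reach}(\sigma)$ inside $B_i$ is an arc of $\operatorname{Reach}(\sigma_i)$.

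**Choosing $S$.** For each $i$ we choose an ordered set $S_i\subseteq B_i$ and decide whether to select $r_i$.

- If $B_i=\emptyset$, then $m_i\ge|A_i|-1$, so $q_i\le1$. Put $S_i=\emptyset$ and select $r_i$.
- If $\sigma_i$ is a tree, then $q_i\le|B_i|+1$. Put $S_i=B_i$, ordered by Lemma 7, and select $r_i$.
- Otherwise $m_i'\ge|B_i|$. Induction gives an ordered set $S_i$ with $|S_i|\ge q_i$ and fewer than $2|B_i|$ backward arcs. Do not select $r_i$.

Let $S$ list the selected representatives in the order of $A$, followed by $S_1,\dots,S_s$. By (3), $|S|\ge2n-m$.

**Counting backward arcs.** An arc with tail in $S_i$ has its head in $V_i$. So at most $2|B_i|$ backward arcs have their tail in $S_i$. In the tree case, at most $|B_i|-1$ of them lie inside $S_i$ and at most $|B_i|$ enter $r_i$. In the last case, all of them lie inside $S_i$.

Any other backward arc has the form $(r_i,r_j)$ with $r_j<r_i$. Take a journey witnessing it, and let $x\in A$ be its position when $Q$ ends. The rest of the journey avoids $Q$, so $x\in A_j$. By the choice of $r_j$,
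$$x\le r_j<r_i.$$
Thus $(r_i,x)$ is a backward arc of $\operatorname{Reach}(Q)$. It determines $(r_i,r_j)$, since $x\in A_j$. By (2), there are at most $2|A|-1$ backward arcs between representatives.

The total is at most $2|A|-1+\sum_i2|B_i|=2n-1$. ∎

**Proof of Theorem 1.** Take an optimal scheme for $R$, with $m=c(R)$ calls. It has at most $\operatorname{cc}(R)$ components. By Lemma 7 or Proposition 8, a component with $n_j$ people and $m_j$ calls contains an ordered set of size at least $2n_j-m_j-1$ with fewer than $2n_j$ backward arcs. Concatenating these sets gives an ordered set $S$ with
$$|S|\ge2n-m-\operatorname{cc}(R).$$

Let $F_0$ be the set of backward arcs of $R$ in $S$. Then $|F_0|<2n$, and $S$ is acyclic in $R-F_0$. Together with (1), this gives
$$\operatorname{dfvs}(R-F_0)\ \le\ m-n+\operatorname{cc}(R)\ \le\ \operatorname{dfvs}(R).$$
Deleting one arc lowers $\operatorname{dfvs}$ by at most one. So some $F\subseteq F_0$ satisfies $\operatorname{dfvs}(R-F)=m-n+\operatorname{cc}(R)$.

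Since $\operatorname{cc}(R-F)\ge\operatorname{cc}(R)$, we also have $\vec c(R-F)\le c(R)$. Taking $R=\operatorname{Reach}(\sigma)$ gives the final assertion. ∎

When people come in groups, the discarded arcs have only a bounded effect.

**Corollary 9.** *Let $H$ be a request graph on $h$ vertices. Form $R$ by replacing each vertex by $t$ copies and each arc by all $t^2$ corresponding arcs. Then $\vec c(R)-2h<c(R)\le\vec c(R)$ for every $t$.*

*Proof.* Take $F$ from Theorem 1 and a minimum feedback vertex set $X$ of $R-F$. Choose one copy of each vertex of $H$ independently and uniformly. In this copy of $H$, the vertices of $X$ and the tails of the arcs of $F$ that it contains form a feedback vertex set. Taking expectations gives $\operatorname{dfvs}(H)\le|X|/t+|F|/t^2$. Since $|F|<2ht$,
$$\operatorname{dfvs}(R)\le t\operatorname{dfvs}(H)<\operatorname{dfvs}(R-F)+2h.\qquad∎$$

## 4. The bound $2n-4\alpha$

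For a scheme with $n$ people and $m$ calls, put $d(\sigma)=2n-m$ and $\alpha(\sigma)=\alpha(\operatorname{Reach}(\sigma))$. By Lemma 6, removing a person lowers $d$ by at most one. Removing a person with an echo does not lower $d$ at all.

The idea is to compress all calls of a low-degree person $v$ into one instant. Everyone else who both reaches $v$ and is reached by $v$ then has an echo, and can be removed at no cost.

**Proof of Theorem 2.** If $\sigma$ satisfies $R$, then $\alpha(\sigma)\le\alpha(R)$. So it suffices to prove
$$d(\sigma)\le4\alpha(\sigma),$$
which we do by induction on $n$. Both sides are additive over components, so assume that $\sigma$ is connected.

If $\alpha(\sigma)=1$, then $\operatorname{Reach}(\sigma)$ is complete. The gossip theorem gives $d\le4$ for $n\ge4$, and connectedness gives $d\le n+1\le4$ for $n\le3$.

So assume $\alpha(\sigma)\ge2$ and $d(\sigma)>0$. If someone has an echo, removing that person neither lowers $d$ nor raises $\alpha$, and induction applies. So assume there is no echo. In particular, no pair calls twice.

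Since $m<2n$, some person $v$ makes $k\le3$ calls. Let $W$ be the set of these calls, and let $N$ be the set of the $k$ partners of $v$.

**Step 1: make $W$ consecutive.** A *chain* is a sequence of calls with increasing times in which consecutive calls share a person.

No chain leaves $W$ and returns to it. Otherwise there is a chain $e_0,\dots,e_r$ with $r\ge2$ in which exactly $e_0$ and $e_r$ belong to $W$. Choose $p_i\in e_{i-1}\cap e_i$ for $1\le i\le r$. No $p_i$ equals $v$. After consecutive repetitions are suppressed, $v,p_1,\dots,p_r,v$ is an echo, a contradiction.

Let $P$ be the set of calls outside $W$ from which a chain leads into $W$. Suppose that $e$ precedes $e'$ and shares a person with it. If $e'\in W$, then $e\in P\cup W$. If $e'\in P$, then $e\in P$ by the previous paragraph. We may therefore reorder the scheme as $P$, then $W$, then the remaining calls, keeping the order within each part. Let $\tau$ be the time of the first call of $W$.

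**Step 2: contract $W$.** Identify every member of $N$ with $v$ and delete loops. The resulting connected scheme $\sigma_1$ has $k$ fewer people and at least $k$ fewer calls. Hence $d(\sigma_1)\ge d(\sigma)-k$.

Journeys of $\sigma$ map to journeys of $\sigma_1$. A nonempty journey to $v$ ends with a call of $W$, and one from $v$ begins with a call of $W$. As $W$ was consecutive, every $u\notin N\cup\{v\}$ satisfies
$$\begin{aligned}
u\to v\text{ in }\sigma&\ \Longrightarrow\ (u,-\infty)\preceq(v,\tau)\text{ in }\sigma_1,\\
v\to u\text{ in }\sigma&\ \Longrightarrow\ (v,\tau)\preceq(u,\infty)\text{ in }\sigma_1.
\end{aligned}\tag{4}$$

**Step 3: remove the people who form 2-cycles with $v$.** Let $D$ be the set of people $u\notin N\cup\{v\}$ with both $u\to v$ and $v\to u$ in $\sigma$. Put $U=V\setminus(N\cup D\cup\{v\})$.

By (4), each member of $D$ has an echo through $(v,\tau)$. Remove the members of $D$ one at a time. By Lemma 6(2), the relations in (4) persist for all surviving people. So each member of $D$ still has an echo when its turn comes. We obtain a connected scheme $\sigma_2$ on $U\cup\{v\}$ with
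$$d(\sigma_2)\ge d(\sigma)-3.$$

If $U=\emptyset$, then $d(\sigma_2)=2$, and so $d(\sigma)\le5\le4\alpha(\sigma)$. Otherwise remove $v$. This gives a scheme $\sigma_3$ on $U$ with $d(\sigma_3)\ge d(\sigma)-4$.

**Step 4: $\alpha$ has dropped.** Let $u,w\in U$. If $u\to w$ in $\sigma$, then $u\to w$ in $\sigma_3$. By (4), the same conclusion holds if $u\to v$ and $v\to w$ in $\sigma$.

Let $X\subseteq U$ be acyclic in $\operatorname{Reach}(\sigma_3)$. We claim that $X\cup\{v\}$ is acyclic in $\operatorname{Reach}(\sigma)$. A cycle avoiding $v$ would persist in $\operatorname{Reach}(\sigma_3)$. A cycle through $v$ has length at least three, by the definition of $U$. Bypassing $v$ would turn it into a cycle of $\operatorname{Reach}(\sigma_3)$ inside $X$. This proves the claim.

Thus $\alpha(\sigma_3)\le\alpha(\sigma)-1$. By induction,
$$d(\sigma)\le d(\sigma_3)+4\le4\alpha(\sigma_3)+4\le4\alpha(\sigma).\qquad∎$$

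## 5. The requests that need $2n-4$ calls

Call a digraph *tame* if it has at most one exposed pair. For a scheme, the words missing, exposed and tame refer to its reachability graph. Adding arcs and deleting vertices both preserve tameness. Every tame digraph satisfies:

- **(T1)** Every $M^+(u)$ and every $M^-(v)$ has at most two elements.
- **(T2)** If $(z,v)$ is missing, then $M^+(z)=\{v\}$ or $M^-(v)=\{z\}$.

Indeed, a failure of (T2) gives one exposed pair containing $v$ and another not containing $v$.

We use four small schemes. Each has $2k-5$ calls on $k$ people, and none is tame.

| Scheme | Calls in order | Missing pairs |
|---|---|---|
| I | $12,13,14$ | $(3,2),(4,2),(4,3)$ |
| II | $12,23,34$ | $(3,1),(4,1),(4,2)$ |
| III | $12,34,23$ | $(3,1),(4,1),(1,4),(2,4)$ |
| IV | $15,12,34,13,24$ | $(2,5),(3,5),(4,5)$ |

Since $c(R)\le2n-4$ for every $R$ with $n\ge4$, Theorem 3 follows from the next two propositions.

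**Proposition 10.** *A tame scheme on $n\ge4$ people has at least $2n-4$ calls.*

*Proof.* Take a counterexample $\sigma$ with $n$ least.

Suppose $n=4$. A disconnected scheme violates (T1) or (T2). A connected scheme with at most three calls is I, II or III, up to renaming, reordering and time reversal. None of these is tame.

Hence $n\ge5$. There is no echo, since removing a person with an echo would give a smaller counterexample. In particular, no pair calls twice.

A *mutual first call* is the first call of both its participants. The two participants then have the same set $M^+$. Similarly, the participants in a *mutual last call* have the same set $M^-$.

**Claim 1.** *Let $zy$ be the first call of $z$. Let $Y$ be the set of people other than $y$ who reach $y$ before this call. Then $Y\subseteq M^+(z)$. If $Y=\emptyset$, then $zy$ is a mutual first call. If $Y=\{x\}$, then $xy$ is a mutual first call and $yz$ is the second call of $y$.*

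The first assertion is a standard observation (compare [1, 13]). A member $x$ of $Y$ is different from $z$, and its secret is known to both $y$ and $z$ just after the call $yz$. So $z\to x$ would give $x$ an echo. The other assertions follow from the definition of $Y$ and the absence of repeated calls.

**Claim 2.** *If $M^+(z)=\{x,x'\}$ with $x\ne x'$, then $xx'$ is a mutual last call.*

By (T2), $M^-(x)=M^-(x')=\{z\}$. If the last call $xw$ of $x$ is mutual, then $w\in M^+(z)$, so $w=x'$ and we are done. The same applies to $x'$. Suppose that neither last call is mutual, and let $w$ be the last partner of $z$. The time reversal of Claim 1 shows that both $x$ and $x'$ are the penultimate partner of $w$. This is impossible, which proves the claim.

**Finding a person to remove.** By the gossip theorem, some pair $(z,v)$ is missing. By (T2), the first call of $z$ and the last call of $v$ cannot both be mutual. Reversing time if necessary, assume that the first call $zy$ of $z$ is not mutual. Define $Y$ as in Claim 1. Let $xy$ be the call of $y$ immediately before $yz$, so that $x\in Y$.

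Suppose $Y$ contains another person $x'$. Then $M^+(z)=\{x,x'\}$ by Claim 1 and (T1). The secret of $x'$ is known to $x$ just after the call $xy$. By Claim 2, $x$ calls $x'$ later. This gives $x'$ an echo, a contradiction.

Thus $Y=\{x\}$ and $xy$ is a mutual first call. The person $x$ makes another call, since otherwise $|M^-(x)|=n-2\ge3$.

**The smaller counterexample.** Delete the call $xy$ and then remove $x$. The resulting scheme $\sigma'$ has $n-1\ge4$ people and at most $2(n-1)-5$ calls.

Only journeys starting at $x$ or $y$ can use the call $xy$. Once it is deleted, $yz$ is a mutual first call. Therefore
$$M^+_{\sigma'}(u)\subseteq M^+_\sigma(u)\setminus\{x\}\quad(u\ne y),\qquad M^+_{\sigma'}(y)\subseteq M^+_\sigma(z)\setminus\{x\}.$$

If $M^+_\sigma(z)=\{x\}$, there is no new missing pair, so $\sigma'$ is tame.

Otherwise $M^+_\sigma(z)=\{x,x'\}$ for some $x'$. This is the unique exposed pair of $\sigma$, and it disappears with $x$. The only possible new missing pair is $(y,x')$. We have $M^+_{\sigma'}(y)\subseteq\{x'\}$ and, by (T2), $M^-_{\sigma'}(x')\subseteq\{y,z\}$. So only $\{y,z\}$ can be exposed in $\sigma'$, and again $\sigma'$ is tame.

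Both cases contradict the minimality of $n$. ∎

**Proposition 11.** *If $n\ge7$ and $R$ is not tame, then $c(R)\le2n-5$.*

*Proof.* Suppose a scheme has a person $a$ who reaches everyone and a person $b$ whom everyone reaches. We can add new people, each calling $a$ at the beginning and $b$ at the end. This costs two calls per new person and creates no missing pair.

It therefore suffices to find such a scheme on some $k\le7$ vertices of $R$, with $2k-5$ calls, all of whose missing pairs are missing in $R$. The people $a$ and $b$ exist whenever there are fewer than $k$ missing pairs. This holds for every scheme that we extend below.

If (T1) fails, use scheme IV or its reversal.

If (T2) fails, there are missing pairs $(z,v),(z,v'),(z',v)$ with $z'\ne z$ and $v'\ne v$. Use scheme I if $z'=v'$, and scheme II otherwise.

Now suppose (T1) and (T2) hold. Two different exposed pairs give two *rectangles* $S_1\times T_1$ and $S_2\times T_2$ of missing pairs, each of shape $1\times2$ or $2\times1$. By (T1) and (T2), these are distinct components of the bipartite tail–head graph of missing pairs. Hence
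$$S_1\cap S_2=T_1\cap T_2=S_1\cap T_1=S_2\cap T_2=\emptyset.\tag{5}$$
The *overlaps* $|S_1\cap T_2|$ and $|S_2\cap T_1|$ are at most one, because the two exposed pairs differ. Up to renaming, the configuration is determined by the two shapes and the two overlaps. We construct a scheme for each possibility using one operation.

*The flip.* Suppose the missing pairs of a scheme lie in two rectangles satisfying (5), one of which is $\{y,z\}\times\{w\}$. Add a new person $x$, a call $xy$ at the very beginning, and a call $xw$ at the very end.

By (5), $y$ previously reached everyone except possibly $w$. Now both $x$ and $y$ reach everyone. Also by (5), everyone except possibly $y$ and $z$ previously reached $w$. Now everyone except possibly $z$ reaches both $w$ and $x$. So, at the cost of one person and two calls, the rectangle $\{y,z\}\times\{w\}$ is replaced by $\{z\}\times\{w,x\}$. Condition (5) is preserved, and either member of the two-element side may play the role of $y$.

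Start from scheme III. Its rectangles are $\{3,4\}\times\{1\}$ and $\{1,2\}\times\{4\}$, and both overlaps equal one.

- Flip each rectangle once. In each flip, the choice of $y$ keeps or destroys one overlap and leaves the other unchanged. This gives all four configurations with two $1\times2$ rectangles, on six people.
- Reversing time gives all four configurations with two $2\times1$ rectangles, on six people.
- In each of these, flip $S_1\times T_1$ with $y\notin T_2$. Both overlaps are unchanged. This gives all four configurations of mixed shape, on seven people.

Every configuration is covered. ∎

## 6. Complexity

**Proof of Theorem 5(a).** Membership in NP is clear.

Opatrny [9] proved that Betweenness is NP-complete: given triples of distinct elements of a set $P$, decide whether some linear order on $P$ places the middle element of each triple between the other two. Each such constraint forbids four of the six orders of its triple. So the following problem is NP-hard: given triples $(b,p,a)$ of distinct elements, decide whether some order avoids $b<p<a$ for all of them. Equivalently, each triple must satisfy
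$$a<p\quad\text{or}\quad p<b.\tag{6}$$

Build $R$ from $P$ and a hub $o$, with requests in both directions between $o$ and every element of $P$. For the $j$th triple $(b,p,a)$, add three people $p_j,x_j,y_j$ and the requests
$$(p,p_j),\quad(p_j,p),\quad(a,y_j),\quad(p_j,y_j),\quad(x_j,b),\quad(x_j,p_j).$$
The digraph $R$ is weakly connected.

Suppose an order on $P$ satisfies (6) for every triple. Make the calls $op$, for $p\in P$, in that order, as a middle block. For the $j$th triple, add three calls:

- If $a<p$, put $x_jo$ before the block. After the block put $pp_j$ and then $p_jy_j$.
- Otherwise $p<b$. Before the block put $x_jp_j$ and then $p_jp$. After the block put $oy_j$.

In the first case we have the journeys $a,o,p,p_j,y_j$ and $x_j,o,b$ and $x_j,o,p,p_j$. In the second we have $x_j,p_j,p,o,b$ and $a,o,y_j$ and $p_j,p,o,y_j$. All other requests are met by direct calls. This scheme has $n-1$ calls.

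Conversely, suppose $n-1$ calls satisfy $R$. The scheme is then a tree, so every journey is a path. A path with at least two edges is a journey in at most one direction. Hence each pair with requests in both directions must call directly. Let $t(p)$ be the time of $op$, and let $t_j$ be the time of $pp_j$.

Fix the $j$th triple $(b,p,a)$. Deleting the edge $op$ splits the tree into two sides.

- If $y_j$ is on the side of $p$, the journey from $a$ to $y_j$ begins $a,o,p$, so $t(a)<t(p)$. Otherwise the journey from $p_j$ to $y_j$ begins $p_j,p,o$, so $t_j<t(p)$.
- If $x_j$ is on the side of $p$, the journey from $x_j$ to $b$ ends $p,o,b$, so $t(p)<t(b)$. Otherwise the journey from $x_j$ to $p_j$ ends $o,p,p_j$, so $t(p)<t_j$.

We cannot have both $t_j<t(p)$ and $t(p)<t_j$. So ordering $P$ by $t$ satisfies (6). ∎

**Proof of Theorem 5(b).** Given a graph $G$, add a universal vertex and replace every edge by two opposite arcs. The resulting $R$ is symmetric and strongly connected, and $\alpha(R)$ is the independence number of $G$. By (1) and Theorem 2,
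$$\alpha(R)\le2n-c(R)\le4\alpha(R).$$
For every $\delta>0$, it is NP-hard to approximate the independence number within a factor $n^{1-\delta}$ (Zuckerman [14]). Take $\delta=\varepsilon/2$, which absorbs the factor four for large $n$. ∎

**Proof of Theorem 5(c).** Assume the Unique Games Conjecture. By Svensson [11, Theorem 1.1], for every $\delta>0$ it is NP-hard to distinguish digraphs $H$ on $h$ vertices with $\operatorname{dfvs}(H)\le\delta h$ from those with $\alpha(H)\le\delta h$.

Form $R$ by adding a vertex joined in both directions to all others. Then $R$ is strongly connected, $\alpha(R)=\alpha(H)$, and $\operatorname{dfvs}(R)=\operatorname{dfvs}(H)+1$.

In the first case, (1) gives $c(R)\le(1+\delta)h+1$. In the second, Theorem 2 gives $c(R)\ge(2-4\delta)h+2$. The ratio exceeds $2-\varepsilon$ when $\delta$ is small enough. ∎

## 7. Remaining questions

Two constants are left undetermined.

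1. Can the set $F$ in Theorem 1 always be chosen with at most $n-1$ arcs?
2. Does every weakly connected $R$ satisfy $c(R)\ge2n-3\alpha(R)-1$? For $\alpha\ge2$, our extremal examples for Theorem 2 are disconnected. Joining their components by $\alpha-1$ arcs shows that this bound would be best possible.

## References

1. B. Baker and R. Shostak. Gossips and telephones. *Discrete Math.* 2 (1972), 191–193.
2. T. Bellitto, J. Bouton Popper, J. Cauvi, B. Escoffier and R. Maistre-Matus. Designing sparse temporal graphs satisfying connectivity requirements. arXiv:2604.27227, 2026.
3. R. T. Bumby. A problem with telephones. *SIAM J. Algebraic Discrete Methods* 2 (1981), 13–18.
4. T. Erlebach, O. Michail and N. Morawietz. Recognizing and realizing temporal reachability graphs. *ESA 2025*, 93:1–93:18.
5. P. Fenner, M. Johnson and M. Kambites. NP-completeness in the gossip monoid. arXiv:1606.01026, 2016.
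6. A. Hajnal, E. C. Milner and E. Szemerédi. A cure for the telephone disease. *Canad. Math. Bull.* 15 (1972), 447–450.
7. S. Khot. On the power of unique 2-prover 1-round games. *STOC 2002*, 767–775.
8. H.-M. Lee and G. J. Chang. Set to set broadcasting in communication networks. *Discrete Appl. Math.* 40 (1992), 411–421.
9. J. Opatrny. Total ordering problem. *SIAM J. Comput.* 8 (1979), 111–114.
10. OpenAI. The Unique Games theorem. Preprint, github.com/openai/math, September 2026.
11. O. Svensson. Hardness of vertex deletion and project scheduling. *Theory of Computing* 9 (2013); arXiv:1206.3408.
12. R. Tijdeman. On a telephone problem. *Nieuw Arch. Wisk.* (3) 19 (1971), 188–192.
13. K. K. Williams. Greedy gossiping. arXiv:2506.17804, 2025.
14. D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3 (2007), 103–128.
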